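\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Frel}{\overline{\mathcal{F}}}
\newcommand{\Wrel}{\overline{\mathcal{W}}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\wstar}{\overset{\ast}{\rightharpoonup}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{{\rm diff}}
\newcommand{\fmin}{f_1^{\rm min}}
\DeclareMathOperator{\inter}{int}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\title[Relaxation with linear growth: a short proof]{Relaxation of linear growth functionals coupling a $BV$ function and a measure: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

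\begin{document}

\begin{abstract}
Kr\"omer, Kru\v{z}\'{\i}k and Zappale computed the relaxation of $\int_\Omega f_1(u)f_2(v)+W(\nabla u)\,dx$ from $W^{1,1}\times L^1$ to pairs consisting of a $BV$ function and a Radon measure. We give short proofs of both of their theorems, for $n\ge2$ and for $n=1$, under the original hypotheses. The lower bounds come from Fenchel's inequality and the upper bounds from Jensen's inequality. In dimension one, the cell problem for the atoms reduces to a minimization over a single vector.
\end{abstract}

\maketitle

\section{Introduction}

When an energy grows only linearly, sequences of bounded energy can concentrate as well as oscillate. Gradients then give rise to jumps, and integrable functions give rise to measures. If two unknowns are coupled through a product, one of them may concentrate exactly on the small set where the other is far from its limit. The relaxed energy has to account for this.

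For functionals of a gradient alone, the relaxation in $BV$ is due to Ambrosio and Dal Maso \cite{AD}. Dependence on $x$ and $u$ was treated by Fonseca and M\"uller \cite{FM} and by Rindler and Shaw \cite{RS}. A second unknown $v\in L^q$ with $q>1$, which cannot generate a singular measure, appears for instance in \cite{FKP,CZ}. The case $q=1$ with a product coupling was solved by Kr\"omer, Kru\v{z}\'{\i}k and Zappale \cite{KKZ}, and D'Elia and Zappale \cite{DZ} obtained versions of their results for $\mathbb C$-elliptic operators. For recent work on general one-dimensional Lagrangians, see \cite{Hug}. The purpose of this note is to give simpler proofs of the two main theorems of \cite{KKZ}.

Let $\Omega\subset\R^n$ be a bounded Lipschitz domain. For $u\in W^{1,1}(\Omega;\R^m)$ and $v\in L^1(\Omega;\R^d)$, set
\[
F(u,v):=\int_\Omega f_1(u)f_2(v)\,dx+\int_\Omega W(\nabla u)\,dx .
\]
The integrands are continuous and, with positive constants $C_1,C_2,K,\kappa$, satisfy
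\begin{itemize}
\item[$(H_1)$] $C_1\le f_1(a)\le C_2$ for $a\in\R^m$;
\item[$(H_2)$] $K^{-1}|b|\le f_2(b)\le K(1+|b|)$ for $b\in\R^d$;
\item[$(H_3)$] $\kappa^{-1}|\xi|\le W(\xi)\le\kappa(1+|\xi|)$ for $\xi\in\R^{m\times n}$.
\end{itemize}
A sequence $(u_k,v_k)$ in $W^{1,1}\times L^1$ is \emph{admissible} for $(u,v)\in BV(\Omega;\R^m)\times\Mcal(\Ob;\R^d)$ if it converges weakly$^*$ to $(u,v)$ in that space. The relaxed functional is
\[
\Frel(u,v):=\inf\Big\{\liminf_{k\to\infty}F(u_k,v_k)\;\Big|\;(u_k,v_k)\text{ admissible for }(u,v)\Big\}.
\]
We write $f^{**}$ for the convex envelope, $\Q W$ for the quasiconvex envelope, and a superscript $\infty$ for the recession function. Convex functions of measures are recalled in Section~\ref{sec:pre}.

\begin{Theorem}[{The case $n\ge2$, \cite[Theorem 1.1]{KKZ}}]\label{thm:n}
Assume $n\ge2$ and $(H_1)$--$(H_3)$. Put $\fmin:=\inf f_1$ and
\[
g(a,b):=\min_{b'\in\R^d}\big\{f_1(a)f_2^{**}(b')+\fmin\,(f_2^{**})^\infty(b-b')\big\}.
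\]
Then all $u\in BV(\Omega;\R^m)$ and $v\in\Mcal(\Ob;\R^d)$ satisfy
\begin{align*}
\Frel(u,v)={}&\int_\Omega\Q W(\nabla u)\,dx+\int_\Omega(\Q W)^\infty\Big(\frac{dDu^s}{d|Du^s|}\Big)\,d|Du^s|\\
&+\int_\Omega g(u,v^a)\,dx+\int_{\Ob}\fmin\,(f_2^{**})^\infty\Big(\frac{dv^s}{d|v^s|}\Big)\,d|v^s|.
\end{align*}
\end{Theorem}

For the second theorem, let $\nu^\diff$ denote the measure $\nu$ with its atoms removed, and let $u(x^\pm)$ be the one-sided limits of $u$.

\begin{Theorem}[{The case $n=1$, \cite[Theorem 1.2]{KKZ}}]\label{thm:1}
Assume $\Omega=(\alpha,\beta)$ and $(H_1)$--$(H_3)$. Put
\[
f_W^0(a^+,a^-,b):=\inf\int_{-1}^1\Big(f_1(\tilde u)(f_2^{**})^\infty(\tilde v)+(W^{**})^\infty(\tilde u')\Big)\,dx,
\]
where the infimum runs over $\tilde u\in W^{1,1}((-1,1);\R^m)$ and $\tilde v\in L^1((-1,1);\R^d)$ with $\tilde u(\pm1)=a^\pm$ and $\int_{-1}^1\tilde v\,dx=b$. Then all $u\in BV(\Omega;\R^m)$ and $v\in\Mcal(\Ob;\R^d)$ satisfy
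\begin{equation}\label{eq:rep1}
\begin{aligned}
\Frel(u,v)={}&\int_\Omega f_1(u)\,df_2^{**}(v^\diff)+\int_\Omega dW^{**}(Du^\diff)\\
&+\sum_{x\in S^0}f_W^0\big(u(x^+),u(x^-),v(\{x\})\big)\\
&+\inf_{y\in\R^m}f_W^0\big(u(\alpha^+),y,v(\{\alpha\})\big)+\inf_{y\in\R^m}f_W^0\big(y,u(\beta^-),v(\{\beta\})\big),
\end{aligned}
\end{equation}
where $S^0$ is the set of points of $\Omega$ that are atoms of $Du$ or of $v$.
\end{Theorem}

\begin{Remark}[Method]
Both proofs rest on two elementary facts. Lemma~\ref{lem:lower} passes to the limit in Fenchel's inequality. Proposition~\ref{prop:upper} shows that $v$ may be taken to be a measure in a recovery sequence, as long as $u$ is continuous. What is left is to choose the values of $u$ at the atoms. For $n\ge2$ these values can be prescribed for free. For $n=1$ each of them has an explicit price.

This replaces the following tools of \cite{KKZ}: the decomposition lemma in $L^1$, the continuity theorems for strict and area-strict convergence, the preliminary relaxation in $W^{1,1}\times L^1$, the measure property of the localized functional, the modification of boundary values, and the blow-up method.

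We quote one deep result, the classical relaxation of $\int_\Omega W(\nabla u)\,dx$ (Theorem~\ref{thm:AD}), on which \cite{KKZ} relies too. It is the uncoupled special case $f_1\equiv1$, $f_2=|\cdot|$, $v=0$ of Theorem~\ref{thm:n}, and it serves only to evaluate the term $\Wrel(u)$ in \eqref{eq:split}. The proof of Theorem~\ref{thm:1} does not use it.
\end{Remark}

\begin{Remark}[Sources of the ideas]
Averaging over cells, placing mass at finitely many points, and lowering $f_1(u)$ near those points are ideas from \cite{KKZ}. The role of capacity, and of peaks of $u$ when $n=1$, is also explained there. The treatment of convex functionals of measures through affine minorants is classical \cite{GS,Roc2,BV}, and Lemma~\ref{lem:lower} adapts it to varying weights. For infimal convolutions with a recession function, see \cite{BB}. A minimization over the value of a weight at a jump, as in Lemma~\ref{lem:cell}, is familiar from phase-field models \cite{ABS}. Limits of graphs are used to record that value in \cite{GOU}.
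\end{Remark}

Section~\ref{sec:pre} fixes the notation and proves the two facts just mentioned. Theorem~\ref{thm:n} is proved in Section~\ref{sec:n} and Theorem~\ref{thm:1} in Section~\ref{sec:1}.

\section{Notation and Preliminaries}\label{sec:pre}

\subsection{Measures and partitions}
The Lebesgue measure of $A$ is $|A|=\Lcal^n(A)$. The Lebesgue decomposition of a measure is written $\nu=\nu^a\Lcal^n+\nu^s$, and a function $w\in L^1$ is identified with $w\Lcal^n$. Weak$^*$ convergence in $\Mcal(\Ob;\R^N)$ is tested against $C(\Ob;\R^N)$, and it implies boundedness. Weak$^*$ convergence in $BV$ means convergence in $L^1$ together with boundedness in $BV$.

A \emph{$\delta$-partition} is a finite partition of $\Ob$ into Borel sets of positive Lebesgue measure and diameter at most $\delta$. One exists for each $\delta>0$: take a finite $\delta/2$-net of $\Ob$ contained in $\Omega$ and assign each point of $\Ob$ to the nearest point of the net, breaking ties by a fixed order. Since test functions are uniformly continuous, bounded sequences $(\nu_k)$ and $(\nu_k')$ of measures satisfy
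\begin{equation}\label{eq:cells}
\nu_k(A)=\nu_k'(A)\text{ for all cells $A$ of a $\tfrac1k$-partition}\quad\Longrightarrow\quad\nu_k-\nu_k'\wstar0 .
\end{equation}

\subsection{Convex functions of measures}
In this section, $f:\R^N\to\R$ is a continuous function with $C^{-1}|b|\le f(b)\le C(1+|b|)$, and $h:=f^{**}$. We use the following standard facts \cite[\S\S10, 12, 13, 16, 17]{Roc}. The function $h$ obeys the same bounds as $f$, and $h(b)$ is the infimum of $\sum_i\theta_if(b_i)$ over all finite convex combinations $b=\sum_i\theta_ib_i$. The polar $h^*(p):=\sup_b\,(p\cdot b-h(b))$ is finite on a convex set $D$ with $0\in\inter D$, and it is continuous on $\inter D$. Moreover,
\begin{equation}\label{eq:dual}
h(b)=\sup_{p\in D}\big(p\cdot b-h^*(p)\big),\qquad h^\infty(b):=\lim_{t\to\infty}\frac{h(tb)}t=\sup_{p\in D}\,p\cdot b .
\end{equation}
Thus $h^\infty$ is sublinear, $C^{-1}|b|\le h^\infty(b)\le C|b|$, and $h(b+b')\le h(b)+h^\infty(b')$.

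For an $\R^N$-valued measure $\nu$, define the nonnegative measure
\[
h(\nu):=h(\nu^a)\,\Lcal^n+h^\infty\Big(\frac{d\nu^s}{d|\nu^s|}\Big)\,|\nu^s| ,
\]
and define $h^\infty(\nu)$ in the same way with $h^\infty$ in place of $h$. For $p\in D$ we have $h(\nu)\ge p\cdot\nu-h^*(p)\Lcal^n$ and $h^\infty(\nu)\ge p\cdot\nu$. Evaluating on a Borel set $A$ with $|A|>0$ and using \eqref{eq:dual} gives Jensen's inequalities
\begin{equation}\label{eq:jensen}
|A|\,h\Big(\frac{\nu(A)}{|A|}\Big)\le h(\nu)(A),\qquad h^\infty(\nu(A))\le h^\infty(\nu)(A).
\end{equation}

\subsection{The gradient term}
For $u\in BV(\Omega;\R^m)$, let
\[
\Wrel(u):=\inf\Big\{\liminf_{k\to\infty}\int_\Omega W(\nabla u_k)\,dx\;\Big|\;u_k\in W^{1,1}(\Omega;\R^m),\ u_k\to u\text{ in }L^1\Big\}.
\]
A diagonal argument shows that the infimum is attained.

\begin{Theorem}[\cite{AD,Dac}]\label{thm:AD}
If $W$ is continuous and satisfies $(H_3)$, then for all $u\in BV(\Omega;\R^m)$,
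\[
\Wrel(u)=\int_\Omega\Q W(\nabla u)\,dx+\int_\Omega(\Q W)^\infty\Big(\frac{dDu^s}{d|Du^s|}\Big)\,d|Du^s| ,
\]
where $(\Q W)^\infty(\xi):=\limsup_{t\to\infty}\Q W(t\xi)/t$.
\end{Theorem}

For quasiconvex $W$ this is the theorem of \cite{AD}; see also \cite{FM} and \cite[Section 5.5]{AFP}. Replacing $W$ by $\Q W$ leaves $\Wrel$ unchanged, by the relaxation theorem in $W^{1,1}$ \cite[Theorem 9.1]{Dac}.

\subsection{A lower bound by duality}
Fix $0<c_0\le c_1$, and for $t\in[c_0,c_1]$ put
\[
\gamma(t,b):=\min_{b'\in\R^N}\big\{t\,h(b')+c_0\,h^\infty(b-b')\big\}.
\]

\begin{Lemma}\label{lem:lower}
Let $\rho_k:\Omega\to[c_0,c_1]$ be measurable with $\rho_k\to\rho$ a.e., and let $w_k\in L^1(\Omega;\R^N)$. If $w_k\wstar\nu$ and $\rho_kf(w_k)\wstar\mu$ as measures on $\Ob$, then
\[
\mu\ge\gamma(\rho,\nu^a)\,\Lcal^n+c_0\,h^\infty(\nu^s).
\]
In particular, if $w_k\wstar\nu$ and $f(w_k)\wstar\mu$, then $\mu\ge h(\nu)$.
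\end{Lemma}

\begin{proof}
Let $P$ be a countable dense subset of $\inter D$, and put
\[
\ell_p(t,b):=c_0\,p\cdot b-t\,h^*(c_0p/t).
\]
If $p\in\inter D$ and $t\in[c_0,c_1]$, then $c_0p/t\in\inter D$. Hence $\ell_p(t,b)$ is finite and continuous in $(p,t)$ on this range. We claim that
\begin{equation}\label{eq:gamma}
\gamma(t,b)=\sup_{p\in P}\ell_p(t,b),\qquad h^\infty(b)=\sup_{p\in P}\,p\cdot b .
\end{equation}
The second identity follows from \eqref{eq:dual}. For the first, note that $\gamma(t,\cdot)$ is the infimal convolution of $th$ and $c_0h^\infty$. It is finite and convex, so it equals its bipolar. Its polar is the sum of the two polars, which is $t\,h^*(\cdot/t)$ on $c_0\overline D$ and $+\infty$ elsewhere. Therefore $\gamma(t,b)=\sup_{p\in\overline D}\ell_p(t,b)$. Since $\ell_p$ is concave in $p$, replacing $p$ by $sp$ with $s\uparrow1$ shows that the supremum may be restricted to $\inter D$. By continuity it may then be restricted to $P$.

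Now fix $p\in P$. Fenchel's inequality gives $\rho_kf(w_k)\ge\ell_p(\rho_k,w_k)$. By bounded convergence in the term containing $h^*$, we obtain in the limit
\[
\mu\ge c_0\,p\cdot\nu-\rho\,h^*(c_0p/\rho)\,\Lcal^n\qquad\text{on }\Ob .
\]
Taking absolutely continuous and singular parts yields
\[
\mu^a\ge\ell_p(\rho,\nu^a)\quad\Lcal^n\text{-a.e.},\qquad
\frac{d\mu^s}{d|\nu^s|}\ge c_0\,p\cdot\frac{d\nu^s}{d|\nu^s|}\quad|\nu^s|\text{-a.e.}
\]
As $\mu\ge0$ and $P$ is countable, the assertion follows from \eqref{eq:gamma}. The particular case is $c_0=c_1=1$, where $\gamma(1,\cdot)=h$.
\end{proof}

\subsection{Measures in recovery sequences}

\begin{Lemma}\label{lem:fill}
Let $\nu\in\Mcal(\Ob;\R^N)$, let $A\subset\Ob$ be a Borel set with $|A|>0$, and let $\eps>0$. Then there is a simple function $w:A\to\R^N$ with
\[
\int_Aw\,dx=\nu(A),\qquad\int_Af(w)\,dx\le h(\nu)(A)+\eps|A| .
\]
\end{Lemma}

\begin{proof}
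Write $b:=\nu(A)/|A|$ as a convex combination $\sum_i\theta_ib_i$ with $\sum_i\theta_if(b_i)\le h(b)+\eps$. Split $A$ into sets of measure $\theta_i|A|$, let $w=b_i$ on the $i$-th set, and apply \eqref{eq:jensen}.
\end{proof}

From now on, $h:=f_2^{**}$.

\begin{Proposition}\label{prop:upper}
Let $u_k\in W^{1,1}(\Omega;\R^m)\cap C(\Ob;\R^m)$ and $\nu_k\in\Mcal(\Ob;\R^d)$. If $(u_k,\nu_k)\wstar(u,v)$ in $BV\times\Mcal$, then
\[
\Frel(u,v)\le\liminf_{k\to\infty}\Big(\int_{\Ob}f_1(u_k)\,dh(\nu_k)+\int_\Omega W(\nabla u_k)\,dx\Big).
\]
\end{Proposition}

\begin{proof}
Choose a $\frac1k$-partition on whose cells the continuous function $f_1(u_k)$ oscillates by at most $\frac1k$. On each cell $A$, define $v_k$ by Lemma~\ref{lem:fill} with $f=f_2$, $\nu=\nu_k$ and $\eps=\frac1k$. Bounding $f_1(u_k)$ by its supremum on $A$ and summing over the cells, we get
\[
\int_\Omega f_1(u_k)f_2(v_k)\,dx\le\int_{\Ob}f_1(u_k)\,dh(\nu_k)+\frac1k\Big(h(\nu_k)(\Ob)+C_2|\Omega|\Big).
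\]
The masses $h(\nu_k)(\Ob)$ are bounded, so the last term tends to zero. Also, $(v_k)$ is bounded in $L^1$ by $(H_1)$ and $(H_2)$. Hence $v_k\wstar v$ by \eqref{eq:cells}, and $(u_k,v_k)$ is admissible.
\end{proof}

\section{Proof of Theorem \ref{thm:n}}\label{sec:n}

In view of Theorem~\ref{thm:AD}, we have to show that
\begin{equation}\label{eq:split}
\Frel(u,v)=\Wrel(u)+\int_\Omega g(u,v^a)\,dx+\fmin\,h^\infty(v^s)(\Ob).
\end{equation}

\subsection{Lower bound}
Let $(u_k,v_k)$ be admissible. Pass to a subsequence along which $F(u_k,v_k)$ tends to its lower limit, $u_k\to u$ a.e., and $f_1(u_k)f_2(v_k)\wstar\mu$ on $\Ob$. Since $\Ob$ is compact, the total masses converge, and so
\[
\lim_kF(u_k,v_k)\ge\Wrel(u)+\mu(\Ob).
\]
Apply Lemma~\ref{lem:lower} with $f=f_2$, $\rho_k=f_1(u_k)$, $c_0=\fmin$ and $c_1=C_2$. As $\gamma(f_1(a),b)=g(a,b)$, this gives ``$\ge$'' in \eqref{eq:split}.

\subsection{Upper bound}
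We first note that, for any finite set $X\subset\Ob$ and any $a\in\R^m$,
\begin{equation}\label{eq:dense}
\text{the Lipschitz maps equal to $a$ on $X$ are dense in }W^{1,1}(\Omega;\R^m).
\end{equation}
Indeed, $C^\infty(\Ob;\R^m)$ is dense. For $\phi$ in this class and small $r>0$, the map
\[
\phi+\sum_{y\in X}\Big(1-\frac{|\cdot-y|}r\Big)^+\big(a-\phi(y)\big)
\]
equals $a$ on $X$ and differs from $\phi$ by $O(r^{n-1})$ in $W^{1,1}$. This is the only place where $n\ge2$ is used.

Fix $\eps>0$. There is $w\in L^1(\Omega;\R^d)$ with
\begin{equation}\label{eq:select}
f_1(u)h(w)+\fmin\,h^\infty(v^a-w)<g(u,v^a)+\eps\quad\text{a.e. in }\Omega .
\end{equation}
To see this, fix a dense sequence in $\R^d$ and let $w(x)$ be its first term that satisfies \eqref{eq:select} at $x$. Then $w$ is measurable. It is integrable because $C_1K^{-1}|w|\le C_2K(1+|v^a|)+\eps$.

Let $\sigma:=v-w\Lcal^n$. For each $k$, take a $\frac1k$-partition, pick a point $x_A$ in each cell $A$, and set
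\[
\nu_k:=w\Lcal^n+\sum_A\sigma(A)\,\delta_{x_A}.
\]
Then $\nu_k\wstar v$ by \eqref{eq:cells}. Choose $a_k\in\R^m$ with $f_1(a_k)\to\fmin$, and choose $u_k\to u$ in $L^1$ with $\int_\Omega W(\nabla u_k)\,dx\to\Wrel(u)$. By $(H_3)$, we have $u_k\wstar u$ in $BV$, and the functional $\int_\Omega W(\nabla\,\cdot\,)\,dx$ is continuous on $W^{1,1}$. So by \eqref{eq:dense} we may assume that $u_k$ is Lipschitz and equals $a_k$ at all the points $x_A$ of the $k$-th partition. With \eqref{eq:jensen}, we find
\begin{align*}
\int_{\Ob}f_1(u_k)\,dh(\nu_k)&=\int_\Omega f_1(u_k)h(w)\,dx+f_1(a_k)\sum_Ah^\infty(\sigma(A))\\
&\le\int_\Omega f_1(u_k)h(w)\,dx+f_1(a_k)\Big(\int_\Omega h^\infty(v^a-w)\,dx+h^\infty(v^s)(\Ob)\Big).
\end{align*}
Proposition~\ref{prop:upper}, dominated convergence and \eqref{eq:select} now give
\[
\Frel(u,v)\le\Wrel(u)+\int_\Omega g(u,v^a)\,dx+\eps|\Omega|+\fmin\,h^\infty(v^s)(\Ob).
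\]
Letting $\eps\to0$ proves \eqref{eq:split}. \qed

\section{The one-dimensional case: Proof of Theorem \ref{thm:1}}\label{sec:1}

Write $V:=W^{**}$. We begin by solving the cell problem.

\begin{Lemma}\label{lem:cell}
For all $a^\pm\in\R^m$ and $b\in\R^d$,
\[
f_W^0(a^+,a^-,b)=\min_{a\in\R^m}\big\{V^\infty(a-a^-)+f_1(a)h^\infty(b)+V^\infty(a^+-a)\big\}.
\]
\end{Lemma}

\begin{proof}
The minimum exists by continuity and coercivity. Given a competitor $(\tilde u,\tilde v)$, let $y\in[-1,1]$ minimize $f_1(\tilde u)$, and put $a:=\tilde u(y)$. Apply Jensen's inequality to $h^\infty(\tilde v)$ on $(-1,1)$, and to $V^\infty(\tilde u')$ on $(-1,y)$ and on $(y,1)$. This gives ``$\ge$''. Conversely, given $a$, let $\tilde u$ be piecewise affine with values $a^-,a,a,a^+$ at $-1,-\frac12,\frac12,1$, and let $\tilde v:=b\,\chi_{(-1/2,1/2)}$. The energy of this pair is the expression in braces.
\end{proof}

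Fix $(u,v)$. For $x\in\Ob$ and $a\in\R^m$, define
\[
\omega^-(x,a):=V^\infty\big(a-u(x^-)\big),\qquad\omega^+(x,a):=V^\infty\big(u(x^+)-a\big),
\]
with the convention $\omega^-(\alpha,a)=\omega^+(\beta,a)=0$, and let $\omega:=\omega^-+\omega^+$. For $x\in\Omega$,
\begin{equation}\label{eq:zero}
\omega(x,a)=0\quad\Longleftrightarrow\quad a=u(x^-)=u(x^+).
\end{equation}
A \emph{representative} of $u$ is a map $z:\Ob\to\R^m$ with $z(x)=u(x^-)=u(x^+)$ for all but countably many $x\in\Omega$. We associate with it
\[
\lambda_z:=V(Du^\diff)+\sum_{x\in\Ob}\omega(x,z(x))\,\delta_x,\qquad
E(z):=\int_{\Ob}f_1(z)\,dh(v)+\lambda_z(\Ob).
\]
Since $h(v)=h(v^\diff)+\sum_xh^\infty(v(\{x\}))\delta_x$ and $h(v^\diff)$ has no atoms,
\[
E(z)=\int_\Omega f_1(u)\,dh(v^\diff)+\int_\Omega dV(Du^\diff)+\sum_{x\in\Ob}\Big(\omega(x,z(x))+f_1(z(x))h^\infty(v(\{x\}))\Big).
\]
The terms of the sum can be minimized separately. For $x\in\Omega\setminus S^0$, the minimum is $0$ and is attained only at $z(x)=u(x^\pm)$, so the pointwise minimizers form a representative. For $x\in S^0\cup\{\alpha,\beta\}$, Lemma~\ref{lem:cell} shows that the minimum is the corresponding term of \eqref{eq:rep1}; at the endpoints, the best choice of $y$ is $y=a$. Thus the right-hand side of \eqref{eq:rep1} equals $\min_zE(z)$. It is finite, as the choice $z(x)=u(x^-)$ for $x\in\Omega$ shows. It remains to prove that
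\begin{equation}\label{eq:min}
\Frel(u,v)=\min\{E(z)\mid z\text{ is a representative of }u\}.
\end{equation}

\subsection{Lower bound}
Let $(u_k,v_k)$ be admissible. The $u_k$ are bounded in $W^{1,1}$, so they are continuous and uniformly bounded on $\Ob$. Pass to a subsequence along which $F(u_k,v_k)$ tends to its lower limit, $u_k\to u$ a.e., and
\[
f_2(v_k)\wstar\mu,\qquad W(u_k')\wstar\lambda,\qquad u_k'\wstar\zeta\qquad\text{as measures on }\Ob .
\]
We have $\zeta=Du$ on $\Omega$. Lemma~\ref{lem:lower} gives $\mu\ge h(v)$ and $\lambda\ge V(\zeta)\ge V(Du^\diff)$.

Let $\Gamma\subset\Ob\times\R^m$ be the set of all limits of sequences $(x_j,u_{k_j}(x_j))$ with $x_j\in\Ob$ and $k_j\to\infty$. This set is compact, and its fiber over each $x\in\Ob$ is nonempty. Let $z(x)$ minimize $f_1$ on that fiber. The function $f_1(z)$ is lower semicontinuous, because its sublevel sets are projections of compact subsets of $\Gamma$. We estimate the two terms of $F$ in turn.

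\smallskip
\noindent\emph{The gradient term.}
Fix $x\in\Omega$, and choose $x_j\to x$ and $k_j\to\infty$ with $u_{k_j}(x_j)\to z(x)$. Let $s<x<t$ be points at which $u_k$ converges to the common value of the one-sided limits of $u$; almost every point has this property. Let $p,q$ be such that $V^*(p)$ and $V^*(q)$ are finite. Apply Fenchel's inequality to $W(u_{k_j}')$, with slope $p$ on $(s,x_j)$ and slope $q$ on $(x_j,t)$. Integrating and letting $j\to\infty$, we obtain
\[
\lambda([s,t])\ge p\cdot\big(z(x)-u(s)\big)+q\cdot\big(u(t)-z(x)\big)-V^*(p)(x-s)-V^*(q)(t-x).
\]
Let $s\uparrow x$ and $t\downarrow x$, and then take the supremum over $p$ and $q$. By \eqref{eq:dual},
\[
\lambda(\{x\})\ge\omega(x,z(x)).
\]
The same argument applies at $x=\alpha$ with $s=\alpha$ and $p=0$, and at $x=\beta$ with $t=\beta$ and $q=0$. As $\lambda$ has only countably many atoms, \eqref{eq:zero} shows that $z$ is a representative of $u$. Moreover $\lambda\ge\lambda_z$, because $V(Du^\diff)$ has no atoms. Hence
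\[
\lim_k\int_\Omega W(u_k')\,dx=\lambda(\Ob)\ge\lambda_z(\Ob).
\]

\smallskip
\noindent\emph{The coupling term.}
Let $\varphi\in C(\Ob)$ satisfy $0\le\varphi<f_1(z)$ everywhere. Then $f_1(u_k)\ge\varphi$ on $\Ob$ for all large $k$. Otherwise, compactness would give a point $(x,a)\in\Gamma$ with $f_1(a)\le\varphi(x)<f_1(z(x))$, contrary to the choice of $z(x)$. Therefore
\[
\liminf_k\int_\Omega f_1(u_k)f_2(v_k)\,dx\ge\int_{\Ob}\varphi\,d\mu\ge\int_{\Ob}\varphi\,dh(v).
\]
The positive lower semicontinuous function $f_1(z)$ is the pointwise limit of an increasing sequence of such $\varphi$. By monotone convergence, we may thus replace $\varphi$ by $f_1(z)$ in the last integral.

\smallskip
Adding the two estimates gives $\lim_kF(u_k,v_k)\ge E(z)$, which proves ``$\ge$'' in \eqref{eq:min}.

\subsection{Upper bound}
Let $z$ be a representative with $E(z)<\infty$. Choose finite sets $\{\alpha,\beta\}\subset T_1\subset T_2\subset\dots\subset\Ob$ whose union $T$ is dense and contains all atoms of $\lambda_z$. For consecutive points $s<t$ of $T_k$, the measure
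\[
\zeta:=Du|_{(s,t)}+\big(u(s^+)-z(s)\big)\delta_s+\big(z(t)-u(t^-)\big)\delta_t
\]
satisfies $\zeta([s,t])=z(t)-z(s)$. Apply Lemma~\ref{lem:fill} with $f=W$, $\nu=\zeta$, $A=[s,t]$ and $\eps=\frac1k$, and integrate the resulting function. This gives a Lipschitz map $u_k$ on $[s,t]$ with $u_k(s)=z(s)$, $u_k(t)=z(t)$ and
\begin{equation}\label{eq:piece}
\int_s^tW(u_k')\,dx\le\omega^+(s,z(s))+\lambda_z((s,t))+\omega^-(t,z(t))+\frac{t-s}k .
\end{equation}
Here we used $V(Du)\le\lambda_z$ on $\Omega$, which holds because $V^\infty(u(x^+)-u(x^-))\le\omega(x,z(x))$ by subadditivity. The pieces join to a Lipschitz map $u_k$ on $\Ob$, and summing \eqref{eq:piece} yields
\begin{equation}\label{eq:total}
\int_\Omega W(u_k')\,dx\le\lambda_z(\Ob)+\frac{|\Omega|}k .
\end{equation}
Since $u_k(\alpha)=z(\alpha)$, the sequence $(u_k)$ is bounded in $W^{1,1}$ and in $L^\infty$.

We claim that $u_k\to z$ at every point of $\Ob$. This is clear on $T$. If $x\notin T$, then $\lambda_z(\{x\})=0$, so $z(x)=u(x^-)$ by \eqref{eq:zero}. The neighbors $s_k<x<t_k$ of $x$ in $T_k$ tend to $x$. By $(H_3)$ and \eqref{eq:piece},
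\[
|u_k(x)-u(s_k^+)|\le\int_{s_k}^{t_k}|u_k'|\,dy+|z(s_k)-u(s_k^+)|\le2\kappa\,\lambda_z([s_k,t_k])+\frac{\kappa|\Omega|}k\longrightarrow0 .
\]
As $u(s_k^+)\to u(x^-)$, the claim follows.

Consequently $u_k\wstar u$ in $BV$, and $\int_{\Ob}f_1(u_k)\,dh(v)\to\int_{\Ob}f_1(z)\,dh(v)$ by bounded convergence. Proposition~\ref{prop:upper} with $\nu_k=v$, together with \eqref{eq:total}, gives $\Frel(u,v)\le E(z)$. This proves \eqref{eq:min}. \qed

\begin{Remark}
In both upper bounds, the functions $v_k$ produced by Proposition~\ref{prop:upper} satisfy $\int_\Omega v_k\,dx=v(\Ob)$ exactly. The versions of the two theorems with a mass constraint, noted in \cite{KKZ}, therefore need no further argument.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{ABS} \textsc{R. Alicandro, A. Braides, J. Shah}, Free-discontinuity problems via functionals involving the $L^1$-norm of the gradient and their approximations. \textit{Interfaces Free Bound.} \textbf{1} (1999), 17--37.

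\bibitem{AD} \textsc{L. Ambrosio, G. Dal Maso}, On the relaxation in $BV(\Omega;\R^m)$ of quasi-convex integrals. \textit{J. Funct. Anal.} \textbf{109} (1992), 76--97.

\bibitem{AFP} \textsc{L. Ambrosio, N. Fusco, D. Pallara}, \textit{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, Oxford, 2000.

\bibitem{BB} \textsc{G. Bouchitt\'e, G. Buttazzo}, New lower semicontinuity results for nonconvex functionals defined on measures. \textit{Nonlinear Anal.} \textbf{15} (1990), 679--692.

\bibitem{BV} \textsc{G. Bouchitt\'e, M. Valadier}, Integral representation of convex functionals on a space of measures. \textit{J. Funct. Anal.} \textbf{80} (1988), 398--420.

\bibitem{CZ} \textsc{G. Carita, E. Zappale}, Integral representation results in $BV\times L^p$. \textit{ESAIM Control Optim. Calc. Var.} \textbf{23} (2017), 1555--1599.

\bibitem{Dac} \textsc{B. Dacorogna}, \textit{Direct Methods in the Calculus of Variations}, 2nd ed. Springer, 2008.

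\bibitem{DZ} \textsc{L. D'Elia, E. Zappale}, Relaxation of variational problems in the space of functions with bounded $\mathcal B$-variation: interaction with measures and lack of concentration phenomena. Preprint, arXiv:2507.18781 (2025).

\bibitem{FKP} \textsc{I. Fonseca, D. Kinderlehrer, P. Pedregal}, Energy functionals depending on elastic strain and chemical composition. \textit{Calc. Var. Partial Differential Equations} \textbf{2} (1994), 283--313.

\bibitem{FM} \textsc{I. Fonseca, S. M\"uller}, Relaxation of quasiconvex functionals in $BV(\Omega;\R^p)$ for integrands $f(x,u,\nabla u)$. \textit{Arch. Ration. Mech. Anal.} \textbf{123} (1993), 1--49.

\bibitem{GOU} \textsc{Y. Giga, J. Okamoto, M. Uesaka}, A finer singular limit of a single-well Modica--Mortola functional and its applications to the Kobayashi--Warren--Carter energy. \textit{Adv. Calc. Var.} \textbf{16} (2023).

\bibitem{GS} \textsc{C. Goffman, J. Serrin}, Sublinear functions of measures and variational integrals. \textit{Duke Math. J.} \textbf{31} (1964), 159--178.

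\bibitem{Hug} \textsc{P. Huguet}, Relaxation of one-dimensional variational problems without growth constraints. Preprint, arXiv:2611.20977 (2026).

\bibitem{KKZ} \textsc{S. Kr\"omer, M. Kru\v{z}\'{\i}k, E. Zappale}, Relaxation of functionals with linear growth: interactions of emerging measures and free discontinuities. \textit{Adv. Calc. Var.} \textbf{16} (2023); arXiv:2107.12687.

\bibitem{RS} \textsc{F. Rindler, G. Shaw}, Liftings, Young measures, and lower semicontinuity. \textit{Arch. Ration. Mech. Anal.} \textbf{232} (2019), 1227--1328.

\bibitem{Roc} \textsc{R. T. Rockafellar}, \textit{Convex Analysis}. Princeton University Press, Princeton, 1970.

\bibitem{Roc2} \textsc{R. T. Rockafellar}, Integrals which are convex functionals, II. \textit{Pacific J. Math.} \textbf{39} (1971), 439--469.

\end{thebibliography}

\end{document}
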